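\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=0.9in]{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dm}{\mathsf{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Near-best Sparse Approximation by Framelets]{Near-best Sparse Approximation by Multivariate Tight, Quasi-tight and Dual Framelets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
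Framelets are built to represent functions sparsely, but their redundancy makes the sparsest representation hard to find. Best $n$-term approximation from a general dictionary is NP-hard, and the usual guarantees for fast algorithms require incoherence or restricted isometry, which framelets generally lack. We show that the problem is nevertheless tractable for compactly supported tight, quasi-tight and dual framelets, in every dimension and for every dilation matrix, under a condition on the refinable functions that is weaker than stability. An algorithm with a nearly linear number of operations finds $(1+\eps)n+O(1)$ framelet elements whose $L_2$ error is, up to any prescribed tolerance, no larger than the best $n$-term error. With $n+n^{1-\gamma}$ elements the same task can be NP-hard. We also prove that a coefficient sequence is nearly a global minimizer of the $\ell_0$-penalized least squares functional as soon as it cannot be improved inside any bounded window of scales and positions. Finally, we characterize the approximation spaces of these framelets for all rates and show that they do not depend on the high-pass filters.
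\end{abstract}

\maketitle

\section{Introduction and Motivations}

Directionality and vanishing moments are sought in multivariate framelets because they promote sparse representations. Diao and Han \cite{dh} introduced quasi-tight framelets and showed that either property can be obtained from an essentially arbitrary compactly supported refinable function. Once a framelet has been constructed, one has to find a sparse representation of a given function in it. For an orthonormal basis it suffices to keep the largest coefficients. For a redundant framelet this is no longer optimal: even a single frame element usually has infinitely many nonzero frame coefficients. This paper is concerned with finding an essentially optimal sparse representation. We begin with the necessary definitions.

Let $\dm$ be a $d\times d$ dilation matrix, that is, an integer matrix whose eigenvalues lie outside the closed unit disk. Put $f_{j,k}(x):=|\det\dm|^{j/2}f(\dm^jx-k)$. We write $\|\cdot\|$ for the norm of $L_2(\R^d)$ and $L_c$ for its subspace of compactly supported functions. Let $\Phi=\{\phi^1,\ldots,\phi^r\}$ and $\Psi=\{\psi^1,\ldots,\psi^s\}$ lie in $L_c$. The functions
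\[
\phi^\ell_{0,k}\quad\mbox{and}\quad\psi^\ell_{j,k},\qquad j\ge0,\ k\in\Z^d,
\]
are called \emph{atoms}. We denote them all by $\psi_\mu$ and often identify an atom with its index $\mu$. It has \emph{level} $j(\mu):=j$ and \emph{position} $x_\mu:=\dm^{-j}k$, where $j=0$ for $\phi^\ell_{0,k}$. Define $\tilde\psi_\mu$ in the same way from $\tilde\Phi,\tilde\Psi\subset L_c$. The two systems form a \emph{dual $\dm$-framelet} if both are Bessel sequences and
\begin{equation}\label{df}
f=\sum\nolimits_\mu\la f,\tilde\psi_\mu\ra\psi_\mu,\qquad f\in L_2(\R^d).
\end{equation}
The framelet is \emph{quasi-tight} if $\tilde\phi^\ell=\phi^\ell$ and $\tilde\psi^\ell=\pm\psi^\ell$, and \emph{tight} if all these signs are positive.

Let $V_j$ be the space of finite linear combinations of the $\phi^\ell_{j,k}$, and let
\[
\cG_\Phi(\xi):=\Big(\sum_{k\in\Z^d}\la\phi^\ell,\phi^{\ell'}(\cdot-k)\ra e^{-ik\cdot\xi}\Big)_{1\le\ell,\ell'\le r}.
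\]
A point $\omega\in\R^d$ is \emph{periodic} if $(\dm^{\mathsf T})^p\omega-\omega\in2\pi\Z^d$ for some $p\ge1$. We call a dual framelet \emph{admissible} if it has the refinable structure $\Phi\cup\Psi\subset V_1$ and
\begin{equation}\label{per}
\det\cG_\Phi(\omega)\ne0\quad\mbox{and}\quad\det\cG_{\tilde\Phi}(\omega)\ne0\qquad\mbox{at every periodic point }\omega.
\end{equation}
Stability of the shifts of $\Phi$ means that $\det\cG_\Phi$ has no real zeros at all. Hence every tight or quasi-tight framelet derived by finitely supported filters from a stable refinable function is admissible. Condition \eqref{per} is in the spirit of Cohen's cycle condition \cite{coh}.

For a coefficient sequence $c$, put $Dc:=\sum_\mu c_\mu\psi_\mu$ and $\|c\|_0:=\#\supp c$. The error of best $n$-term approximation from a set $\cI$ of atoms is
\[
\sigma_n(f,\cI):=\inf\{\|f-Dc\|:\ \supp c\subset\cI,\ \|c\|_0\le n\}.
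\]
We write $\sigma_n(f)$ if $\cI$ consists of all atoms.

Let us review what is known about this quantity. For general dictionaries its computation is NP-hard \cite{nat}. Greedy algorithms are near-best under incoherence or restricted isometry \cite{tro,zha,cdd}. These hypotheses force small sets of atoms to be linearly independent. For the directional Haar framelets in \cite{dh}, however, the three differences along the sides of a triangle already add up to zero. There are also approximation schemes for well-conditioned Gram matrices of bounded bandwidth \cite{dk}, and near-best algorithms when the selected indices must form a tree \cite{bd}. Neither applies to $\sigma_n(f)$. Davenport, Needell and Wakin \cite{dnw} identify the efficient computation of near-best approximations as the central open problem for compressed sensing with redundant dictionaries.

For framelets themselves, the known results concern the rate of decay of $\sigma_n(f)$. Building on the Bernstein inequalities of \cite{djp,jia}, Gribonval and Nielsen \cite{gn04} identified the approximation spaces of univariate spline framelets with Besov spaces and their interpolation spaces. Multivariate versions are in \cite{bgn,ehl}. These results hold in $L_p$, but they cover a bounded range of rates, and in several variables they rely on local linear independence. Moreover, a statement about rates does not provide an approximation with error $O(\sigma_n(f))$; see the discussion in \cite{gn13}. We know of no earlier polynomial time algorithm that achieves this error with $O(n)$ terms for a general class of redundant framelets. Our first result achieves it with constant one.

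\begin{theorem}\label{thm:alg}
Fix an admissible framelet and $0<\eps\le1$. There are a constant $C$ and a deterministic algorithm with the following property. Given $f\in L_2(\R^d)$, a set $\cI$ of $N$ atoms of levels at most $L$, an integer $1\le n\le N$ and $0<\eta<1$, the algorithm returns a sequence $c$ such that
\[
\|c\|_0\le(1+\eps)n+C\qquad\mbox{and}\qquad\|f-Dc\|^2\le\sigma_n(f,\cI)^2+\eta\|f\|^2.
\]
It uses at most $CN(L+\log(2/\eta))^3$ operations on scalars and evaluations of $\|f\|^2$, $\la f,\psi_\mu\ra$ or $\la\psi_\mu,\psi_\nu\ra$.
\end{theorem}

The output may use atoms outside $\cI$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm can in general replace $\eps n$ by $n^{1-\gamma}$ with $\gamma>0$; see Example~\ref{ex:np}.

The algorithm is a block coordinate descent for the nonconvex functional
\[
\cE_\lambda(c):=\|f-Dc\|^2+\lambda\|c\|_0.
\]
The blocks are the \emph{$K$-windows}
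\[
W(j,k):=\{\mu:\ j\le j(\mu)\le j+K,\ \|\dm^jx_\mu-k\|_\infty\le K\},\qquad j\ge0,\ k\in\Z^d,
\]
whose cardinality is bounded in terms of $K$. We say that $W(j,k)$ \emph{lies over} $\mu$ if $j\le j(\mu)$ and $\|\dm^jx_\mu-k\|_\infty\le K$. Such a descent succeeds because $\cE_\lambda$ has no bad local minimizers.

\begin{theorem}\label{thm:loc}
For every admissible framelet and $0<\eps\le1/4$ there is $K$ such that the following holds for all $f\in L_2(\R^d)$ and $\lambda>0$. Suppose that $c$ is finitely supported and $\cE_\lambda(c+u)\ge\cE_\lambda(c)$ for every $u$ supported in a $K$-window. Then
\[
\|f-Dc\|^2+(1-\eps)\lambda\|c\|_0\le\|f-Dc'\|^2+(1+\eps)\lambda\|c'\|_0
\]
for every finitely supported $c'$. In particular, $\|f-Dc\|\le\sigma_n(f)$ for all $n\le\frac{1-\eps}{1+\eps}\|c\|_0$.
\end{theorem}

For $\alpha>0$ and $0<q\le\infty$, let $\mathcal A^\alpha_q$ be the space of all $f\in L_2(\R^d)$ such that $(2^{k\alpha}\sigma_{2^k}(f))_{k\ge0}\in\ell_q$. Let $\ell_{\tau,q}$ denote the Lorentz sequence space.

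\begin{theorem}\label{thm:app}
The following statements hold for every admissible framelet.
\begin{enumerate}
\item[(1)] For every $\eps>0$ there is $C$ such that every linear combination $h$ of $n$ atoms can be written as $h=Dc$ with $\|c\|_0\le(1+\eps)n$ and $\|c\|_{\ell_2}\le C\|h\|$.
\item[(2)] $\mathcal A^\alpha_q=\{Dc:\ c\in\ell_{\tau,q}\}$ with $1/\tau=\alpha+1/2$, for all $\alpha>0$ and $0<q\le\infty$.
\item[(3)] All admissible $\dm$-framelets with the same $\Phi$ have the same spaces $\mathcal A^\alpha_q$.
\end{enumerate}
\end{theorem}

Diao and Han derive two quasi-tight framelets from one refinable function $\phi$. The first has two-tap directional filters and one vanishing moment, while the second has the highest possible order of vanishing moments. By item (3), if $\phi$ satisfies \eqref{per}, then the first already attains every algebraic rate of $n$-term approximation that the second attains.

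All three theorems rest on the following structural result. A sum of atoms may involve large cancellations, so its partial sums can be much larger than the sum itself. The theorem says that a few extra atoms repair this.

\begin{theorem}\label{thm:split}
For every admissible framelet and $\delta>0$ there is $K$ with the following property. Let $\Lambda$ be a finite set of atoms, let $\supp c\subset\Lambda$, and put $h:=Dc$. Then there are finitely many distinct $K$-windows $W$, each lying over an element of $\Lambda$, a partition of $\Lambda$ into possibly empty sets $\Lambda_W\subset W$, and sequences $e_W$ supported in $W$, such that the functions $h_W:=D(c1_{\Lambda_W}+e_W)$ satisfy
\[
\sum_Wh_W=h,\qquad\sum_W\|h_W\|^2\le(1+\delta)\|h\|^2,\qquad\sum_W\|e_W\|_0\le\delta\,\#\Lambda.
\]
\end{theorem}

Several ingredients of our proofs are borrowed. Compressing long chains in the tree of scales goes back to \cite{djp,cdpx}, and we count with nested nets as in \cite{hpm}. Shifted partitions come from \cite{hm,aro}. Comparing a local and a global optimum piece by piece is the exchange argument of \cite{mr,chp}. The main work here is to make these tools apply to overlapping and linearly dependent atoms.

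In Section~2 we construct multiscale operators adapted to an admissible framelet. Section~3 proves Theorem~\ref{thm:split}. Section~4 states the algorithm and proves Theorems~\ref{thm:alg}--\ref{thm:app}. Section~5 contains examples and open problems.

\section{Multiscale Operators Derived from Admissible Framelets}

Fix an admissible framelet. In Sections~2 and 3, the constants $C$ depend only on it.

For an operator $B$, define its dilate by $B^{[j]}(f_{j,0}):=(Bf)_{j,0}$. We call $B$ \emph{local} if
\[
Bf=\sum_{t}\sum_{k\in\Z^d}\la f,u^t(\cdot-k)\ra v^t(\cdot-k)
\]
with finitely many $u^t,v^t\in L_c$. Local operators are bounded. Their sums, products, adjoints and dilates with $j\ge0$ are local. We say that $B$ \emph{preserves integrals} if $\int Bf=\int f$ for all $f\in L_c$. Let $X$ be the space of finite linear combinations of the $\psi^\ell_{j,k}$ with $j\ge0$.

Put $Q_0f:=\sum_{\ell,k}\la f,\tilde\phi^\ell_{0,k}\ra\phi^\ell_{0,k}$ and $Q_j:=Q_0^{[j]}$. Comparing \eqref{df} with its dilates gives
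\begin{equation}\label{Q}
(Q_{j+1}-Q_j)f=\sum_{\ell,k}\la f,\tilde\psi^\ell_{j,k}\ra\psi^\ell_{j,k},\qquad\lim_{j\to\infty}Q_jf=f.
\end{equation}
Testing the Bessel inequalities on the indicator function of a ball shows that $\int\psi^\ell=\int\tilde\psi^\ell=0$. By \eqref{Q} and its counterpart for the dual system, $Q_j$ and $Q_j^*$ preserve integrals. In particular $Q_01=1$.

We regard Laurent polynomials as functions on $\mathbb G:=\C^d/2\pi\Z^d\cong(\C\setminus\{0\})^d$ through $z^k=e^{-ik\cdot\xi}$. Let $F(\xi):=\dm^{\mathsf T}\xi$, a finite covering of $\mathbb G$. The next lemma is a standard fact about expanding maps; the fixed point argument in its proof is Shub's \cite{shu}.

\begin{lemma}\label{lem:per}
If a nonempty algebraic set $Z\subset\mathbb G$ satisfies $F(Z)\subset Z$ or $Z\subset F(Z)$, then it contains a periodic point.
\end{lemma}

\begin{proof}
The map $F$ sends irreducible algebraic sets onto irreducible algebraic sets of the same dimension. Under either hypothesis, following the finitely many components of $Z$ until one repeats gives an irreducible $Z_0\subset Z$ and $p\ge1$ with $F^p(Z_0)=Z_0$. Choose such a $Z_0$ of least dimension.

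Since $F^p$ is locally biholomorphic, and a smooth germ contains no proper analytic subgerm of the same dimension, $F^p$ maps singular points of $Z_0$ to singular points. By the preceding argument and minimality, the singular set is empty. So $Z_0$ is a connected closed submanifold, complete in the metric induced by the flat metric of $\mathbb G$. The map $F^p:Z_0\to Z_0$ is a proper local diffeomorphism, hence a covering. After replacing $p$ by a multiple, it expands tangent vectors by a factor at least $2$. Its lift to the universal cover of $Z_0$ has a contracting inverse, and therefore a fixed point. This gives $\omega\in Z_0$ with $((\dm^{\mathsf T})^p-\Id)\omega\in2\pi\Z^d$, and such an $\omega$ is real.
\end{proof}

Condition \eqref{per} is used only in the following result.

\begin{lemma}\label{lem:Pi}
There are an integer $J_0\ge0$ and local operators $\Pi,G,Y$ such that
\[
\Pi=\Id\ \mbox{on }V_0,\qquad\Pi L_c\subset V_{J_0},\qquad\Pi^{[J_0]}=Q_0G+Y,\qquad YL_c\subset X,
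\]
and such that $\Pi$, $\Pi^*$ and $G$ preserve integrals.
\end{lemma}

\begin{proof}
Let $\cS$ be the space of finitely supported sequences $\Z^d\to\C^r$, on which Laurent polynomials act by convolution. For $c\in\cS$ put $c*\Phi:=\sum_{\ell,k}c_\ell(k)\phi^\ell(\cdot-k)$. The refinement equation gives a subdivision operator $S:\cS\to\cS$ with
\[
c*\Phi=((Sc)*\Phi)_{1,0},\qquad S(pc)=(p\circ F)Sc,\qquad S^*((p\circ F)c)=pS^*c
\]
for all Laurent polynomials $p$.

Call $u\in\cS$ \emph{$j$-visible} if some $f\in L_c$ satisfies $\la S^jc,u\ra=\la c*\Phi,f\ra$ for all $c\in\cS$. Replacing $f$ by $f_{1,0}$ shows that $u$ is then $(j+1)$-visible. Hence
\[
\mathfrak a:=\{p:\ \mbox{for some $j$, all elements of $p\cS$ are $j$-visible}\}
\]
is an ideal. Taking $f\in V_0$ shows that the range of the Gram operator of $\Phi$ on $\cS$ is $0$-visible. By Cramer's rule, $\det\cG_\Phi\in\mathfrak a$. The identity $\la S^{j+1}c,(p\circ F)u\ra=\la S^jc,pS^*u\ra$ shows that $p\in\mathfrak a$ implies $p\circ F\in\mathfrak a$. So the zero set $Z$ of $\mathfrak a$ satisfies $F(Z)\subset Z$, and by \eqref{per} it has no periodic point. Lemma~\ref{lem:per} and the Nullstellensatz give $1\in\mathfrak a$.

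Thus, for some $J_0$, each coordinate of $S^{J_0}c$ is the inner product of $c*\Phi$ with a function in $L_c$. Choose these functions for one index in each coset of $\dm^{J_0}\Z^d$, and use their integer shifts for the other indices. Since $c*\Phi=\sum_{\ell,k}(S^{J_0}c)_\ell(k)\phi^\ell_{J_0,k}$, we obtain a local $\Pi$ with the first two properties. Replacing $\Pi$ by $\Pi+Q_0(\Id-\Pi)$ keeps these properties and makes $\Pi$ preserve integrals. Since $1=Q_01$ is a locally finite sum of elements of $V_0$, we have $\Pi1=1$. So $\Pi^*$ preserves integrals.

Next put $\mathcal Y:=Q_0L_c+X$. By \eqref{Q}, this space is invariant under integer shifts and under $f\mapsto f_{1,0}$. Consider the ideal
\[
\mathfrak b:=\{p:\ (pc)*\Phi\in\mathcal Y\mbox{ for all }c\in\cS\}.
\]
Applying $Q_0$ to the functions $c*\tilde\Phi$ shows that $\det\cG_{\tilde\Phi}\in\mathfrak b$. Since $(pc)*\Phi=(((p\circ F)Sc)*\Phi)_{1,0}$, the relation $p\circ F\in\mathfrak b$ implies $p\in\mathfrak b$. Let $Z'$ be the zero set of $\mathfrak b$. If $p$ vanishes on $F(Z')$, then $p^m\circ F\in\mathfrak b$ for some $m$, so $p$ vanishes on $Z'$. Hence $Z'\subset F(Z')$, and as before $1\in\mathfrak b$. This proves $V_0\subset\mathcal Y$, and so $V_j\subset\mathcal Y$ for all $j\ge0$.

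The local operator $\Pi^{[J_0]}$ can be written with functions $v^t\in V_{2J_0}$. Write $v^t=Q_0f^t+y^t$ with $f^t\in L_c$ and $y^t\in X$. Define $G$ and $Y$ by replacing $v^t$ by $f^t$ and $y^t$, respectively. Finally, $\int Gf=\int Q_0Gf=\int\Pi^{[J_0]}f=\int f$.
\end{proof}

A \emph{bump family of level $j$ and radius $\rho$} is a finitely supported family $z=(z_k)_{k\in\Z^d}$ in $L_c$ with $\int z_k=0$ and $\supp z_k\subset\dm^{-j}(k+[-\rho,\rho]^d)$. Its \emph{size} is $(\sum_k\|z_k\|^2)^{1/2}$.

\begin{lemma}\label{lem:small}
For a local operator $B$ and fixed $\rho$, the supremum of $\|B\sum_kz_k\|$ over all bump families of level $j$, radius $\rho$ and size one tends to zero as $j\to\infty$.
\end{lemma}

\begin{proof}
For $u\in L_c$, let $o_j(u)^2$ be the sum over $k$ of the squared distances from $u$ to the constants in $L_2(\dm^{-j}(k+[-\rho,\rho]^d))$. Then $o_j(u)\le(2\rho+1)^{d/2}\|u\|$, and $o_j(u)\to0$ for continuous $u\in L_c$. So $o_j(u)\to0$ for all $u\in L_c$. By the Cauchy--Schwarz inequality,
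\[
\Big|\Big\la\sum\nolimits_kz_k,u(\cdot-m)\Big\ra\Big|^2\le o_j(u)^2\sum\nolimits'_k\|z_k\|^2,\qquad m\in\Z^d,
\]
where the last sum runs over those $z_k$ whose support meets that of $u(\cdot-m)$. Each $k$ occurs for a number of $m$ that is bounded independently of $j$. Sum over $m$, and over the functions $u=u^t$ defining $B$.
\end{proof}

For an integer $J\ge1$ define
\[
E:=\Id-\Pi,\qquad P:=\Pi+Q_0G^{[J]}E,\qquad A:=Y^{[J]}+(Q_J-Q_0)G^{[J]}.
\]
Then $PL_c\subset V_{J_0}$, $AL_c\subset X$, $P=\Id$ on $V_0$, and $P$ preserves integrals. The operator $E$ maps $V_{J+J_0}$ into itself, and $Q_JG^{[J]}+Y^{[J]}=\Pi^{[J+J_0]}$ is the identity on that space. Therefore
\begin{equation}\label{PAE}
\Id-P=AE\qquad\mbox{on }V_{J+J_0}.
\end{equation}

We group the levels into \emph{steps} of length $J$. Put $|x|_i:=\|\dm^{iJ}x\|_\infty$. The step of an atom is $i(\mu):=\lfloor j/J\rfloor$ for $\psi^\ell_{j,k}$, and $i(\mu):=-1$ for $\phi^\ell_{0,k}$. Since the matrices $\dm^{-j}$, $j\ge0$, are bounded, there is $\rho_0\ge1$, independent of $J$, with two properties. First, $E,P,A,\Pi^*$ and $\Pi^{[J_0]}$ enlarge supports by at most $\rho_0$ in $|\cdot|_0$. Second, $|x-x_\mu|_{i(\mu)}\le\rho_0$ on $\supp\psi_\mu$. Put
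\[
\rho:=2\rho_0+2,\qquad\beta:=(2\rho+1)^{d/2},\qquad\theta:=1/(4\beta).
\]
For $i\ge0$, let $\|g\|_{(i)}$ be the infimum of the sizes of the bump families of level $iJ$ and radius $\rho$ with sum $g$. It is infinite if there is no such family. Note that $\|g\|\le\beta\|g\|_{(i)}$.

We now fix $J$ so large that
\begin{equation}\label{contr}
|x|_0\le\frac{|x|_1}{8\rho},\qquad\|Pg\|_{(0)}\le\theta\|g\|_{(1)},\qquad\|\Pi^*g\|_{(0)}\le\theta\|g\|_{(1)}.
\end{equation}
To see that this is possible, write $P=Q_0G^{[J]}+(\Id-Q_0G^{[J]})\Pi$. The operator $G^{[J]}$ has norm $\|G\|$, and it maps bump families of level $J$ to bump families of level $J$ with a fixed larger radius. So Lemma~\ref{lem:small} gives $\|Bg\|\le\theta\|g\|_{(1)}$ for $B=P$ and $B=\Pi^*$ when $J$ is large. Now group a family $(z_k)$ according to the cube $m+[0,1)^d$ containing $\dm^{-J}k$, and apply $B$ to the sum of each group. The results have integral zero and lie within distance $2+\rho_0\le\rho$ of $m$. This proves \eqref{contr}.

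For $i\ge0$, let $P_i,E_i,A_i,\Pi_i$ be the dilates of $P,E,A,\Pi$ to level $iJ$. Put $U_i:=V_{iJ+J_0}$, and let $X_i$ be the span of the $\psi^\ell_{j,k}$ with $j\ge iJ$. Also put $P_{-1}:=0$, $E_{-1}:=\Id$ and $A_{-1}:=\Pi^{[J_0]}$. For $h\in\bigcup_jV_j$ and $i\ge-1$ define
\[
R_ih:=P_iP_{i+1}\cdots P_mh,
\]
which is independent of $m$ for large $m$. We have $R_{-1}=0$ and, for $i\ge0$, $R_ih\in U_i$, with $R_ih=h$ if $h\in V_{iJ}$. By \eqref{PAE},
\begin{equation}\label{detail}
R_{i+1}-R_i=A_iE_iR_{i+1},\qquad i\ge-1.
\end{equation}
For an atom and $i>i(\mu)$, we have $R_i\psi_\mu=\psi_\mu$ and $E_i\psi_\mu=0$. Downward induction using \eqref{contr} and \eqref{detail} gives
\begin{equation}\label{atom}
R_i\psi_\mu\in X_i\cap U_i,\qquad\supp R_i\psi_\mu\subset\{x:|x-x_\mu|_i\le2\rho_0\},\qquad0\le i\le i(\mu).
\end{equation}

\begin{lemma}\label{lem:stab}
{\rm(1)} $\sum_{i\ge-1}\|E_iR_{i+1}h\|^2\le C\|h\|^2$ for all $h\in\bigcup_jV_j$.

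{\rm(2)} The matrix with entries $(1+|i(\mu)-i(\nu)|)\,|\la\psi_\mu,\psi_\nu\ra|$ is bounded on $\ell_2$.
\end{lemma}

\begin{proof}
(1) Let $h\in V_{mJ}$ with $m\ge0$. Write $h=\sum_{l=-1}^mw_l$, where $w_m:=h-Q_{mJ}h$ and
\[
w_l:=\sum_{i(\mu)=l}\la h,\tilde\psi_\mu\ra\psi_\mu,\qquad\alpha_l^2:=\sum_{i(\mu)=l}|\la h,\tilde\psi_\mu\ra|^2\qquad(l<m).
\]
Put $\alpha_m:=\|h\|$. Then $\sum_l\alpha_l^2\le C\|h\|^2$, $\|w_l\|\le C\alpha_l$ and $w_l\in V_{(l+1)J}$.

We claim that $\|P_lw_l\|_{(l)}\le C\alpha_l$ for $0\le l\le m$. For $l<m$, group the atoms according to the cells $\dm^{-lJ}(k+[0,1)^d)$ containing their positions. For $l=m$, note that $P_mw_m=w_m$, and apply $\Id-Q_{mJ}$ to the restrictions of $h$ to these cells. This proves the claim.

Now $E_iR_{i+1}w_l=0$ for $i>l$, and $R_{l+1}w_l=w_l$. For $i<l$ we have $R_{i+1}w_l=P_{i+1}\cdots P_lw_l$, whose norm is at most $C\theta^{l-i}\alpha_l$ by \eqref{contr}. Young's inequality completes the proof.

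(2) Let $i=i(\mu)<i'$. Let $z=\sum_\nu c_\nu\psi_\nu$, where $\nu$ runs over the atoms of step $i'$ whose supports meet that of $\psi_\mu$. Grouping by cells gives $\|z\|_{(i')}\le C\|c\|_{\ell_2}$. Since $\Pi_l\psi_\mu=\psi_\mu$ for $l>i$, \eqref{contr} yields
\[
|\la z,\psi_\mu\ra|=|\la\Pi_{i+1}^*\cdots\Pi_{i'-1}^*z,\psi_\mu\ra|\le C\theta^{i'-i}\|c\|_{\ell_2}.
\]
So each row of the block $(|\la\psi_\mu,\psi_\nu\ra|)_{i(\mu)=i,\,i(\nu)=i'}$ has $\ell_2$ norm at most $C\theta^{i'-i}$. Each column has boundedly many nonzero entries. Hence the block has norm at most $C\theta^{i'-i}$. The blocks with $i=i'$ are uniformly bounded by bounded overlap. Sum over $i'-i$.
\end{proof}

\section{Proof of Theorem~\ref{thm:split} on Splitting Sparse Framelet Sums}

A \emph{site} is a pair $v=(i,k)$ with step $i\ge-1$ and $k\in\Z^d$. It has position $y_v:=\dm^{-iJ}k$ and cell $\dm^{-iJ}(k+[0,1)^d)$. Let $\chi_v$ be the indicator function of the cell. To each site we attach a finite set $\cN_v$ of atoms of step at least $i$ such that:
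\begin{enumerate}
\item[(a)] $\cN_v$ contains all atoms of step $i$ whose position is in the cell of $v$;
\item[(b)] the span of $\cN_v$ contains $A_i(\chi_vf)$ for all $f\in L_2(\R^d)$;
\item[(c)] if $i\ge0$, the span of $\cN_v$ contains all elements of $X_i\cap U_i$ supported in $\{x:|x-y_v|_i\le\rho\}$.
\end{enumerate}
The functions in (b) and (c) are finite combinations of atoms. They form finite-dimensional spaces, because $A_i$ is local and the identity on $U_i$ is the restriction of a local operator. So such sets exist. We choose them for $(-1,0)$ and $(0,0)$, and obtain all others by translation and dilation. Then $\#\cN_v\le C$, each atom lies in at most $C$ sets $\cN_v$, and every $g$ in the span of $\cN_v$ has coefficients on $\cN_v$ of $\ell_2$ norm at most $C\|g\|$.

Formula \eqref{detail} expands an atom along all coarser steps, which uses too many sites. The next lemma shows that these expansions can be stopped early without losing stability.

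\begin{lemma}\label{lem:sites}
Let $\Lambda$ be a finite set of atoms. For $\mu\in\Lambda$ there are integers $-1\le a(\mu)\le i(\mu)$ and functions $g_{v,\mu}$ in the span of $\cN_v$ such that, with
\[
\Gamma_\mu:=\{v=(i,k):\ a(\mu)\le i\le i(\mu),\ |y_v-x_\mu|_i\le\rho\},\qquad\Gamma:=\bigcup_{\mu\in\Lambda}\Gamma_\mu,
\]
the following statements hold.
\begin{enumerate}
\item[(1)] $g_{v,\mu}=0$ unless $v\in\Gamma_\mu$. The sum of $g_{v,\mu}$ over the sites of step $i$ equals $(R_{i+1}-R_i)\psi_\mu$ if $a(\mu)<i\le i(\mu)$, and equals $R_{i+1}\psi_\mu$ if $i=a(\mu)$. In particular $\sum_vg_{v,\mu}=\psi_\mu$.
\item[(2)] $\#\Gamma\le C\,\#\Lambda$.
\item[(3)] If $\supp c\subset\Lambda$ and $g_v:=\sum_\mu c_\mu g_{v,\mu}$, then $\sum_v\|g_v\|^2\le C\|Dc\|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Lambda_i:=\{\mu\in\Lambda:i(\mu)\ge i\}$. For $i\ge1$, call a nonempty set $B\subset\Lambda_i$ \emph{isolated at step $i$} if
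\[
|x_\mu-x_\nu|_i\le1\quad(\mu,\nu\in B),\qquad|x_\mu-x_\nu|_{i-1}>4\rho_0\quad(\mu\in B,\ \nu\in\Lambda_{i-1}\setminus B).
\]
Distinct sets isolated at the same step are disjoint. For each isolated $B$, fix the position $x_B$ of one of its elements. Let $a(\mu)$ be the largest $i$ such that $\mu$ belongs to a set isolated at step $i$. Put $a(\mu):=-1$ if there is no such $i$.

For a site $v$ of step $i$, define $g_{v,\mu}:=A_i(\chi_vE_iR_{i+1}\psi_\mu)$ if $i\ge a(\mu)$, and $g_{v,\mu}:=0$ otherwise, with one modification. If $i=a(\mu)\ge1$ and $B\ni\mu$ is isolated at step $i$, we add $R_i\psi_\mu$ at the site of step $i$ whose cell contains $x_B$. By (b), (c) and \eqref{atom}, $g_{v,\mu}$ lies in the span of $\cN_v$. Item (1) follows from \eqref{detail} and \eqref{atom}.

We next prove (2). For decreasing $i\ge-1$, let $\Lambda_i'$ be a maximal subset of $\Lambda'_{i+1}\cup\{\mu\in\Lambda:i(\mu)=i\}$ whose positions have mutual $|\cdot|_i$-distances greater than $1/4$. By induction, each element of $\Lambda_i$ lies within $|\cdot|_i$-distance $1/2$ of an element of $\Lambda_i'$. If $\nu$ belongs to some $\Lambda'_i$, let $b(\nu)$ be the least such $i$.

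The sites of $\Gamma_\mu$ of step $-1$, $0$ or $a(\mu)$ are bounded in number. Consider any other step $i$ of $\Gamma_\mu$, so that $\mu$ lies in no set isolated at step $i$. Choose $\mu_0\in\Lambda'_i$ with $|x_\mu-x_{\mu_0}|_i\le1/2$. The set $B:=\{\nu\in\Lambda_i:|x_\nu-x_{\mu_0}|_i\le1/2\}$ contains $\mu$ and so is not isolated. Hence there is $\mu'\in\Lambda_{i-1}\setminus B$ with $|x_{\mu'}-x_{\mu_0}|_{i-1}\le4\rho_0+1$.

If $i(\mu')=i-1$, put $\nu:=\mu'$. Otherwise choose $\mu_1\in\Lambda'_i$ with $|x_{\mu'}-x_{\mu_1}|_i\le1/2$. Then $\mu_1\ne\mu_0$ and $|x_{\mu_1}-x_{\mu_0}|_{i-2}\le(4\rho_0+2)/(8\rho)<1/4$. So one of $\mu_0,\mu_1$, which we call $\nu$, is not in $\Lambda'_{i-2}$. In both cases
\[
|x_\mu-x_\nu|_{i-1}\le2\rho\qquad\mbox{and}\qquad i\in\{i(\nu)+1,\ b(\nu),\ b(\nu)+1\}.
\]
Each $\nu\in\Lambda$ therefore accounts for boundedly many sites. This proves (2).

To prove (3), put $h:=Dc$ and, for $i\ge0$,
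\[
T_i:=\sum_{a(\mu)=i}c_\mu R_i\psi_\mu,\qquad H_i:=\sum_{a(\mu)>i}c_\mu R_i\psi_\mu=\sum_{l>i}P_i\cdots P_{l-1}T_l.
\]
Note that $T_0=0$. For $B$ isolated at step $i$, put $h_B:=\sum_{\mu\in B}c_\mu\psi_\mu$ and
\[
\Omega_B:=\bigcup_{\mu\in B}\{x:|x-x_\mu|_{i-1}\le2\rho_0\}.
\]
For fixed $i$ these sets are disjoint. By \eqref{atom}, $T_i$ is supported in their union, and the functions $1_{\Omega_B}T_i$ form a bump family of level $iJ$ and radius $\rho$. Hence $\|T_i\|_{(i)}\le\|T_i\|$, and \eqref{contr} gives
\begin{equation}\label{H}
\|H_i\|\le\beta\sum_{l>i}\theta^{l-i}\|T_l\|,\qquad\mbox{so}\qquad\Big(\sum_i\|H_i\|^2\Big)^{1/2}\le\frac12\Big(\sum_i\|T_i\|^2\Big)^{1/2}.
\end{equation}

Let $\nu\in\Lambda\setminus B$. The function $(R_i-R_{i-1})\psi_\nu$ is zero if $i(\nu)<i-1$, and otherwise it vanishes on $\Omega_B$ because $B$ is isolated. Consequently $(R_i-R_{i-1})h_B=1_{\Omega_B}(R_i-R_{i-1})h$. The function $R_ih_B$ is a single bump, so $\|R_{i-1}h_B\|\le\beta\theta\|R_ih_B\|\le\frac12\|R_ih_B\|$. Therefore
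\[
\|R_ih_B\|\le2\|1_{\Omega_B}(R_i-R_{i-1})h\|.
\]
All $\mu\in B$ have $a(\mu)\ge i$, so isolation also gives $R_ih_B=1_{\Omega_B}(T_i+H_i)$. Summing squares over $B$, we obtain
\[
\|T_i\|\le2\|(R_i-R_{i-1})h\|+\|H_i\|.
\]
By \eqref{H}, \eqref{detail} and Lemma~\ref{lem:stab}(1), it follows that $\sum_i(\|T_i\|^2+\|H_i\|^2)\le C\|h\|^2$.

Finally, for $v$ of step $i$, the function $g_v$ equals $A_i\big(\chi_vE_i(R_{i+1}h-T_{i+1}-H_{i+1})\big)$, plus $1_{\Omega_B}T_i$ if the cell of $v$ contains $x_B$ for some $B$ isolated at step $i$. Another application of Lemma~\ref{lem:stab}(1) proves (3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Apply Lemma~\ref{lem:sites}, and let $q$ be a large integer. Choose $t\in\{0,\ldots,q-1\}$ and $u\in[0,1)^d$ independently and uniformly. Divide the steps into layers $i_0\le i<i_0+q$ with $i_0\in t+q\Z$. Divide the sites of each layer into \emph{blocks} according to the value of $\lfloor q^{-1}\dm^{i_0J}y_v-u\rfloor\in\Z^d$. Two sites $v,w$ of steps $i\le i'$ lie in different blocks with probability at most
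\begin{equation}\label{prob}
\big(i'-i+d\,|y_v-y_w|_i\big)/q.
\end{equation}
Call them \emph{neighbors} if $i'-i\le1$ and $|y_v-y_w|_i\le2\rho$. Each site has at most $C$ neighbors, itself included. Let $\partial\Gamma$ be the set of sites in $\Gamma$ that have a neighbor in another block. By \eqref{prob} and Lemma~\ref{lem:sites}(2), the expectation of $\#\partial\Gamma$ is at most $C\#\Lambda/q$.

Write $g_v=Dc^v$ with $\supp c^v\subset\cN_v$ and $\|c^v\|_{\ell_2}\le C\|g_v\|$. By Lemma~\ref{lem:sites}(3), the sequence $\sum_v|c^v|$ has $\ell_2$ norm at most $C\|h\|$. If $\mu\in\cN_v$ and $\nu\in\cN_w$ have overlapping supports, then \eqref{prob} is at most $C(1+|i(\mu)-i(\nu)|)/q$. So by Lemma~\ref{lem:stab}(2), the sum of $|\la g_v,g_w\ra|$ over all $v,w$ in different blocks has expectation at most $C\|h\|^2/q$. For a block $b$ put $h_b:=\sum_{v\in b}g_v$. Then $\sum_bh_b=h$. By Markov's inequality, if $q$ is large in terms of $\delta$, we can fix $t$ and $u$ such that
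\begin{equation}\label{choice}
\#\partial\Gamma\le C\#\Lambda/q\qquad\mbox{and}\qquad\sum_{b\ne b'}|\la h_b,h_{b'}\ra|\le\delta\|h\|^2.
\end{equation}

For $\mu\in\Lambda$, let $v_i=v_i(\mu)$ be the site of step $i$ whose cell contains $x_\mu$. Put $\Lambda_b:=\{\mu\in\Lambda:v_{i(\mu)}\in b\}$. Lemma~\ref{lem:sites}(1) and summation by parts give
\[
\sum_{v\in b}g_{v,\mu}=1_{\Lambda_b}(\mu)\psi_\mu+\sum_{i=a(\mu)+1}^{i(\mu)}\big(1_b(v_{i-1})-1_b(v_i)\big)R_i\psi_\mu+\sum_{v=(i,k)\in\Gamma_\mu}\big(1_b(v)-1_b(v_i)\big)g_{v,\mu}.
\]
Here $R_i\psi_\mu$ lies in the span of $\cN_{v_i}$, by (c) and \eqref{atom}. So each nonzero term of the last two sums lies in the span of $\cN_v$ for some $v\in\partial\Gamma$ that has a neighbor in $b$. Multiply by $c_\mu$ and sum over $\mu$. We obtain $h_b=D(c1_{\Lambda_b}+e_b)$, where $e_b$ is supported in the union of these sets $\cN_v$. Each site has neighbors in at most $C$ blocks. Hence $\sum_b\|e_b\|_0\le C\#\partial\Gamma\le\delta\#\Lambda$ for large $q$.

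Discard the blocks that do not meet $\Gamma$, since for them $h_b=0$ and $\Lambda_b=\emptyset$. Suppose that $b$ meets $\Gamma_\mu$ and that its layer starts at $i_0$. Put $j:=\max\{0,(i_0-1)J\}\le j(\mu)$. For $K$ depending only on $q$ and the framelet, $\Lambda_b\cup\supp e_b$ is contained in a $K$-window $W(j,k)$ lying over $\mu$. Merge the blocks that are assigned the same window. By \eqref{choice}, the resulting functions satisfy $\sum_W\|h_W\|^2\le\|h\|^2+\delta\|h\|^2$.
\end{proof}

\section{Local Minimizers, the Algorithm and Approximation Spaces}

In this section $K$ is given by Theorem~\ref{thm:split} for some $0<\delta\le1/24$, and the constants may also depend on $\delta$. Let $w$ be the largest cardinality of a $K$-window. Each atom lies in at most $C$ windows. Up to translation and dilation there are only two windows. Hence, if $u$ is supported in a window, there is $u'$ with
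\begin{equation}\label{win}
Du'=Du,\qquad\supp u'\subset\supp u,\qquad\|u'\|_{\ell_2}\le C\|Du\|.
\end{equation}

\begin{lemma}\label{lem:exch}
Let $c,c'$ have $m,m'$ nonzero entries, respectively. Put $h:=D(c'-c)$ and $\Delta:=\|f-Dc\|^2-\|f-Dc'\|^2$. There are at most $2(m+m')$ distinct windows $W$, each lying over an element of $\supp c\cup\supp c'$, and sequences $u_W$ supported in $W$, such that $\sum_W\|Du_W\|^2\le2\|h\|^2$ and
\[
\sum_W\big(\cE_\lambda(c)-\cE_\lambda(c+u_W)\big)\ge\delta\|h\|^2+(1-4\delta)\big[\Delta+(1-6\delta)\lambda m-(1+6\delta)\lambda m'\big].
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:split} to $c'-c$ and $\Lambda:=\supp c\cup\supp c'$. Put $d_W:=(c'-c)1_{\Lambda_W}+e_W$. After dropping the windows with $\Lambda_W=\emptyset$ and $e_W=0$, at most $2(m+m')$ remain. Put $g:=f-Dc$. Since $2\operatorname{Re}\la g,h\ra=\Delta+\|h\|^2$, we have for $s>0$
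\[
\sum_W\big(\|g\|^2-\|g-sh_W\|^2\big)\ge s\Delta+\big(s-(1+\delta)s^2\big)\|h\|^2.
\]
Adding $d_W$ replaces $c$ by $c'$ on $\Lambda_W$ and then changes at most $\|e_W\|_0$ entries. Adding $d_W/2$ can create nonzero entries only in $\Lambda_W\cap\supp c'$ and in $\supp e_W$. Hence
\begin{align*}
\sum_W\big(\cE_\lambda(c)-\cE_\lambda(c+d_W)\big)&\ge\Delta-\delta\|h\|^2-\lambda\big(m'-m+\delta(m+m')\big),\\
\sum_W\big(\cE_\lambda(c)-\cE_\lambda(c+d_W/2)\big)&\ge\tfrac12\Delta+\tfrac{1-\delta}4\|h\|^2-\lambda\big(m'+\delta(m+m')\big).
\end{align*}
Let $u_W$ be whichever of $d_W$ and $d_W/2$ gives the smaller value of $\cE_\lambda$. Averaging the two inequalities with weights $1-8\delta$ and $8\delta$ gives the lower bound
\[
(1-4\delta)\Delta+\delta\|h\|^2+(1-9\delta)\lambda m-(1+\delta)\lambda m'.
\]
For $\delta\le1/24$ we have $1-9\delta\ge(1-4\delta)(1-6\delta)$ and $1+\delta\le(1-4\delta)(1+6\delta)$. The claim follows.
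\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:loc}]
Apply Lemma~\ref{lem:exch} with $\delta=\eps/6$. Every term on its left-hand side is nonpositive, and hence so is the expression in square brackets.
\end{proof}

We now state the algorithm. Put $\delta:=\eps/30$ and assume $f\ne0$. A \emph{sweep} first lists all windows lying over an element of $\cI\cup\supp c$, and then visits each of them once, in any order. At a window $W$ it minimizes $\cE_\lambda(c+u)$ over all $u$ supported in $W$, by solving at most $2^w$ least squares problems of size at most $w$. It replaces $c$ by $c+u$ if this lowers $\cE_\lambda$ by at least $\delta\lambda$. Let $C_1$ be the constant in \eqref{sweep} below.

\begin{enumerate}
\item[(S1)] Set $c:=0$ and $\lambda:=\|f\|^2/n$.
\item[(S2)] Replace $\lambda$ by $(1-\delta)\lambda$ and perform $\lceil3C_1\rceil$ sweeps. If $\|c\|_0\ge(1+\eps)n$ at any moment, stop and return $c$.
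\item[(S3)] If $2\lambda n\le\eta\|f\|^2$, return $c$. Otherwise go to (S2).
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
The output clearly satisfies $\|c\|_0\le(1+\eps)n+w$. Let $c'$ attain $\sigma:=\sigma_n(f,\cI)$, and put
\[
\Xi:=\cE_\lambda(c)-\sigma^2-\lambda n.
\]

Consider a completed sweep that starts at $c$, so that $\|c\|_0<2n$. Let $\Theta$ be the total decrease of $\cE_\lambda$ during the sweep. At most $\Theta/(\delta\lambda)$ changes are accepted. Let $u$ be one of them, let $\gamma\ge\delta\lambda$ be the decrease it causes, and let $g$ be the residual just before it. Since $u$ is at least as good as $u/2$, we have $\|g-Du/2\|^2\ge\|g-Du\|^2-\lambda w$. The parallelogram law then gives
\[
\tfrac14\|Du\|^2=\tfrac12\|g\|^2+\tfrac12\|g-Du\|^2-\|g-Du/2\|^2\le\tfrac12(\gamma+\lambda w)+\lambda w\le C\gamma.
\]
So $\sum_u\|Du\|^2\le C\Theta$, where $u$ runs over the accepted changes. Take $h$ and $u_W$ from Lemma~\ref{lem:exch}. There are at most $6n$ windows $W$ in that lemma, and the sweep visits all of them. By \eqref{win} and Lemma~\ref{lem:stab}(2),
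\[
\sum_W\sum_u|\la Du_W,Du\ra|\le C\|h\|\Theta^{1/2}.
\]

When $W$ is visited, the decrease that $u_W$ would cause is at most $\delta\lambda$ plus the decrease actually made at $W$. It differs from $\cE_\lambda(c)-\cE_\lambda(c+u_W)$ by at most $2\sum_u|\la Du_W,Du\ra|$, plus $2\lambda w$ if $W$ meets the support of an accepted change. The latter happens for at most $C\Theta/(\delta\lambda)$ windows. Therefore
\begin{equation}\label{sweep}
\sum_W\big(\cE_\lambda(c)-\cE_\lambda(c+u_W)\big)\le6\delta\lambda n+C\Theta+C\|h\|\Theta^{1/2}\le6\delta\lambda n+\delta\|h\|^2+C_1\Theta.
\end{equation}
The square bracket in Lemma~\ref{lem:exch} is at least $\Xi-18\delta\lambda n$, and $1-4\delta\ge5/6$. So if $\Xi\ge27\delta\lambda n$ at the start of the sweep, then $\Theta\ge\delta\lambda n/C_1$.

We claim that $\Xi\le27\delta\lambda n$ whenever (S2) is entered. After (S1) we have $\Xi\le0$. Lowering $\lambda$ raises $\Xi$ by at most $\delta\lambda n$, so that $\Xi\le30\delta\lambda n$ in terms of the new $\lambda$. Sweeps never increase $\Xi$, and by the preceding paragraph $\lceil3C_1\rceil$ of them restore $\Xi\le27\delta\lambda n$. This proves the claim. It also shows that $\Xi\le\eps\lambda n$ at all times, that is,
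\[
\|f-Dc\|^2\le\sigma^2+\lambda\big((1+\eps)n-\|c\|_0\big).
\]
The right-hand side is at most $\sigma^2$ if the algorithm stops in (S2), and at most $\sigma^2+\eta\|f\|^2$ if it stops in (S3).

There are $O(\log(2/\eta))$ sweeps, and each raises the largest level in use by at most $K$. So all levels are less than some $L'=O(L+\log(2/\eta))$. A sweep involves $O(NL')$ windows and atoms. An atom overlaps $O(L')$ atoms of lower or equal level, so these atoms have $O(NL'^2)$ nonzero inner products. Each is used $O(1)$ times to initialize and update the numbers $\la f-Dc,\psi_\mu\ra$. Given these numbers, each window costs $O(1)$ operations. The total is $O(NL'^3)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:app}]
For (1), use Theorem~\ref{thm:split} with $\delta\le\eps$, apply \eqref{win} to each $h_W$, and add the resulting sequences. Their supports have bounded overlap and total cardinality at most $(1+\delta)n$.

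For (2), let $s_n(c)$ be the error of best $n$-term approximation of $c$ in $\ell_2$. A sequence $c\in\ell_2$ lies in $\ell_{\tau,q}$ if and only if $(2^{k\alpha}s_{2^k}(c))_{k\ge0}\in\ell_q$; see \cite[Section~5]{dev}. Since $\sigma_n(Dc)\le Cs_n(c)$, one inclusion follows.

Conversely, let $f\in\mathcal A^\alpha_q$. Put $t_k:=\sigma_{2^k}(f)+4^{-k\alpha}\|f\|$, and choose $2^k$-term sums $f_k$ with $\|f-f_k\|\le t_k$. Put $f_{-1}:=0$ and $t_{-1}:=2\|f\|$. By (1), $f_k-f_{k-1}=Dc^k$ with $\|c^k\|_0\le2^{k+2}$ and $\|c^k\|_{\ell_2}\le Ct_{k-1}$. Then $c:=\sum_{k\ge0}c^k$ satisfies $Dc=f$ and $s_{2^{k+3}}(c)\le C\sum_{l\ge k}t_l$. The discrete Hardy inequality gives $c\in\ell_{\tau,q}$.

For (3), let $\psi'_\mu$ and $D'$ belong to a second admissible framelet with the same $\Phi$. Carry out Section~2 for the first framelet, with $\rho_0$ large enough for the supports of both. By \eqref{detail}, every $h\in\bigcup_jV_j$ satisfies
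\[
h=\sum_{v=(i,k)}A_i(\chi_vE_iR_{i+1}h).
\]
Expanding each term on $\cN_v$ with coefficients of least norm defines a linear map $\mathcal C$ with $D\mathcal Ch=h$. By Lemma~\ref{lem:stab}(1), $\mathcal CD'$ extends to a bounded operator on $\ell_2$. For $h=\psi'_\mu$ there are boundedly many nonzero terms at each step $i\le i(\mu)$ and none at the other steps. By \eqref{contr}, their norms are at most $C\theta^{i(\mu)-i}$. So the columns of $\mathcal CD'$ are bounded in $\ell_p$, and $\mathcal CD'$ is bounded on $\ell_p$, for every $0<p\le1$. By real interpolation it is bounded on $\ell_{\tau,q}$. Since $D'=D\mathcal CD'$, item (2) gives one inclusion between the approximation spaces. The other follows by symmetry.
\end{proof}

The constant one in Theorem~\ref{thm:alg} makes the algorithm usable in compressed sensing, by an argument of Blumensath \cite{blu}. Take $\eps=1$. The algorithm only uses atoms from a finite set $\cI^+\supset\cI$ determined by $\cI$ and $\eta$. Let $\Upsilon:L_2(\R^d)\to\C^m$ be bounded and linear, with $|\|\Upsilon h\|^2-\|h\|^2|\le\|h\|^2/4$ for all sums $h$ of at most $5n+2w$ atoms from $\cI^+$. Let $f$ be an $n$-term sum from $\cI$, and let $y\in\C^m$. Put $f_0:=0$, and let $f_{t+1}$ be the output of the algorithm for $z_t:=f_t+\Upsilon^*(y-\Upsilon f_t)$. Theorem~\ref{thm:alg} gives
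\[
\|f_{t+1}-f\|^2\le2\operatorname{Re}\la f_{t+1}-f,z_t-f\ra+\eta\|z_t\|^2.
\]
Since $z_t-f=(\Id-\Upsilon^*\Upsilon)(f_t-f)+\Upsilon^*(y-\Upsilon f)$, we conclude that
\[
\|f_{t+1}-f\|\le\tfrac12\|f_t-f\|+3\|y-\Upsilon f\|+\sqrt\eta\,\|z_t\|.
\]
Thus, for admissible framelets, sparse signals can be recovered without the projection oracle assumed in \cite{blu,dnw}.

\section{Examples and Limits of the Results}

\begin{example}
The directional framelets in \cite[Examples~2--4]{dh} have interpolating, hence stable, refinable functions. So they are admissible.

Stability is not required. For $\dm=2I_2$ and the box spline with directions $(1,0)$, $(0,1)$, $(1,1)$, $(1,-1)$, the only real zero of $\cG_\Phi$ modulo $2\pi\Z^2$ is $(\pi,\pi)$, which is not periodic. So all tight and quasi-tight framelets $\{\phi;\Psi\}$ derived from this $\phi$ by finitely supported filters are admissible.

A tight framelet given by the oblique extension principle \cite{dhrs} with a trigonometric polynomial $\vartheta$ satisfies \eqref{df} with $\tilde\Psi=\Psi$ and $\widehat{\tilde\phi}=\vartheta\widehat\phi$. It is admissible if its filters are finitely supported, $\phi$ is stable, and $\vartheta$ has no periodic zero.
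\end{example}

\begin{example}\label{ex:np}
We show that the extra terms in Theorem~\ref{thm:alg} are needed. Let $\dm=2I_2$ and $\phi=1_{[0,1]^2}$, and let $\zeta^1,\zeta^2,\zeta^3$ be the orthonormal Haar wavelets. Let $\Psi$ consist of $\zeta^2$, $\zeta^3$ and, for each of the four three-point subsets $T$ of $\{0,1\}^2$, the four functions
\[
\frac16\sum_{k\in T}\zeta^1(\cdot-k),\qquad\frac16\big(\zeta^1(\cdot-k)-\zeta^1(\cdot-k')\big)\quad(\{k,k'\}\subset T,\ k\ne k').
\]
Because $|t_1+t_2+t_3|^2+\sum_{i<j}|t_i-t_j|^2=3\sum_i|t_i|^2$, this is a tight framelet, and it is admissible. We claim that, for each fixed $0<\gamma<1$, it is NP-hard to distinguish
\[
\sigma_n(f)=0\qquad\mbox{from}\qquad\sigma_{\lfloor n+n^{1-\gamma}\rfloor}(f)\ge1,
\]
where $f=\sum_{k\in\Omega}\zeta^1(\cdot-k)$ and $\Omega\subset\Z^2$ has $3n$ elements.

Moore and Robson \cite{mro} proved that it is NP-complete to decide whether a finite set $\Omega_0\subset\Z^2$ can be tiled by right trominoes, that is, by translates of the four sets $T$. Let $\#\Omega_0=3n_0\ge6$. Let $\Omega$ consist of $p:=n_0^{\lceil1/\gamma\rceil}$ well separated copies of $\Omega_0$, and put $n:=pn_0$. If $\Omega_0$ can be tiled, then $\sigma_n(f)=0$.

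Say that an atom covers $k$ if it is not orthogonal to $\zeta^1(\cdot-k)$. Each atom covers either a tromino or at most two points. If $\Omega_0$ cannot be tiled, then covering $\Omega$ takes at least $n+p>n+n^{1-\gamma}$ atoms. An uncovered point forces an error of at least $1$. This proves the claim. Since $\|f\|^2=3n$, a tolerance $\eta=1/(4n)$ would separate the two cases.
\end{example}

\begin{example}
Condition \eqref{per} cannot simply be dropped from Theorems~\ref{thm:app} and~\ref{thm:split}. Let $\dm=2$, $\phi=\frac131_{[0,3]}$ and $\psi=\frac13(1_{[0,3/2]}-1_{[3/2,3]})$. This is a tight framelet, and $\cG_\Phi$ vanishes at the periodic point $2\pi/3$.

The jumps of each atom lie in one of the three cosets of $3\Z[1/2]$ in $\Z[1/2]$. The atoms belonging to one coset form a shifted and stretched orthogonal Haar basis. Jumps in different cosets cannot cancel, so every finite set of atoms is linearly independent. Subtract from $\phi$ the partial sums of its expansion in one of the other two bases. The differences tend to zero in $L_2(\R)$, but their only finite representations have coefficient $1$ at $\phi$. So Theorem~\ref{thm:app}(1) fails, and with it Theorem~\ref{thm:split}.
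\end{example}

Several questions remain open. Our window size $K$ is not explicit and is certainly far too large for computation. It would be useful to know which windows suffice for the standard spline framelets. We do not know whether some other algorithm works when \eqref{per} fails. Finally, we have treated only the $L_2$ norm and decimated systems. Extensions to $L_p$, to undecimated framelets, and to ill-posed problems such as deblurring are left for future work.

\end{document}
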